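\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Rational solutions of the mKP-1,2 equations with integrable boundary condition: classification and an exact criterion for nonsingular lumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the real rational solutions of the mKP-1,2 equations that vanish as $x\to\infty$ and satisfy $u|_{y=0}=0$. For mKP-2 every nonzero solution is singular in the half-plane $y\ge0$ at every time. For mKP-1 the previously known multi-lump solutions are all singular, but quadruples of complex spectral points give smooth localized solutions with any number $N$ of lumps. These solutions are nonsingular for all admissible amplitudes if and only if the spectral points are the $4N$ zeros of a sum $\sum_{j=0}^N m_j(\mu^2-\nu_j^2)^{-2}$ with positive $m_j,\nu_j$. The criterion extends to higher-order lumps. The solutions describe mirror reflection of lumps from the boundary.
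\end{abstract}

\section{Introduction}

We write the modified Kadomtsev--Petviashvili equation \cite{K,JM} as the system
\begin{equation}\label{mkp}
u_t+u_{xxx}-3\sigma^2\left(\tfrac12u^2u_x-w_y+u_xw\right)=0,\qquad w_x=u_y ,
\end{equation}
where $\sigma=i$ gives mKP-1 and $\sigma=1$ gives mKP-2. Its auxiliary linear problems \cite{KD}, with $V=\sigma u$, are
\begin{equation}\label{lax}
\begin{aligned}
&\sigma\psi_y+\psi_{xx}+V\psi_x=0,\\
&\psi_t+4\psi_{xxx}+6V\psi_{xx}+3\left(V_x-\sigma^2w+\tfrac12V^2\right)\psi_x=0 .
\end{aligned}
\end{equation}

Boundary conditions compatible with integrability go back to Sklyanin \cite{S}. Habibullin and Gudkova \cite{HG} studied them for equations of KP type. For mKP on the half-plane $y\ge0$ such a condition is
\begin{equation}\label{bc}
u(x,0,t)=0 .
\end{equation}
Dubrovsky and Topovsky \cite{DT} used $\overline\partial$-dressing to construct real multi-lump solutions of (\ref{mkp}), (\ref{bc}) from pairs $\pm\mu_k$ of real or imaginary spectral points. They give sufficient conditions on the amplitudes, derived for one pair and stated for $N$ pairs. All four of their examples are singular.

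On the whole plane, Qiu and Wang \cite{QW} recently found conditions for mKP-1 lumps to be nonsingular. Label the lumps by $p_k=i/\mu_k=\alpha_k+i\beta_k$ with $\alpha_k>0$. Their sufficient condition is that all $\beta_k$ have one sign and $\sum\arctan(\alpha_k/|\beta_k|)<\pi/2$. They also give a sharp condition for higher-order lumps with a single $p$. Neither result applies to (\ref{bc}), which forces $p$ and $\bar p$ to occur together.

Here we find all real rational solutions of (\ref{mkp}), (\ref{bc}). We show that the solutions of \cite{DT} are singular for every $N$, and that mKP-2 has no nonsingular ones at all except zero. Our main result, Theorem 4, concerns mKP-1. The solutions built on $N$ quadruples $\pm p_k,\pm\bar p_k$ are nonsingular for all admissible amplitudes, zero included, if and only if these $4N$ points are the zeros of
\begin{equation}\label{crit}
\sum_{j=0}^{N}\frac{m_j}{(p^2+s_j)^2}\qquad\text{for some } m_j>0,\quad 0<s_0<\dots<s_N .
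\end{equation}
The substitution $p=i/\mu$, $s_j=\nu_j^{-2}$ and a rescaling of the $m_j$ give the form in the abstract.

By a \emph{rational solution} we mean a pair $u,w$ of rational functions of $(x,y,t)$ that satisfies (\ref{mkp}) and vanishes as $x\to\infty$ for generic $(y,t)$. Thus $w=\partial_x^{-1}u_y$ has its usual normalization. The solution is \emph{singular} at a real point if one of $u,u_x,w$ is unbounded near that point.

Section 2 gives a determinant formula for rational solutions, and Section 3 imposes the boundary and reality conditions. Section 4 contains the negative results and Section 5 proves the criterion. Section 6 presents the simplest smooth solution, the law of reflection, and a sharp threshold for well separated lumps.

\section{Determinant formula for rational solutions of the mKP-1,2 equations}

We call complex $n\times n$ matrices $(X_0,X_1,P)$, $n\ge1$, a \emph{triple} if
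\begin{equation}\label{triple}
PX_0-X_1P=I,\qquad X_1-X_0=vr^T
\end{equation}
for some columns $v,r$. For $m=0,1$ put $Z_m=xI+X_m-\frac{2y}{\sigma}P-12tP^2$ and
\begin{equation}\label{det}
\tau_m=\det Z_m,\qquad u=-\frac2\sigma\,\partial_x\ln\frac{\tau_1}{\tau_0},\qquad
w=-\frac2\sigma\,\partial_y\ln\frac{\tau_1}{\tau_0}.
\end{equation}
This section adapts three known tools: Wilson's Calogero--Moser matrices \cite{W}, the Cauchy matrix technique \cite{NAH}, and Krichever's pole dynamics \cite{Kr}.

\paragraph{Every triple gives a solution.}
Let $(t_1,t_2,t_3)=(x,-y/\sigma,-4t)$, $\partial_m=\partial/\partial t_m$ and $G=Z_0^{-1}$. By (\ref{triple}),
\begin{equation}\label{comm}
[P,Z_0]=I+vr^TP .
\end{equation}
Expanding $G[P^m,Z_0]G$ and using $\partial_mG=-mGP^{m-1}G$, we get
\begin{equation}\label{dG}
\partial_mG=P^mG-GP^m+\sum_{a=0}^{m-1}GP^avr^TP^{m-a}G .
\end{equation}
Define $S_{jl}=r^TP^jGP^lv$, $\chi=1+S_{00}=\tau_1/\tau_0$ and
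\[
\psi_j=\left(k^j+k\,r^TP^jG(k-P)^{-1}v\right)e^{kt_1+k^2t_2+k^3t_3}.
\]
Formula (\ref{dG}) gives
\begin{equation}\label{rec}
\begin{aligned}
\partial_mS_{jl}&=S_{j+m,l}-S_{j,l+m}+\sum_{a=0}^{m-1}S_{ja}S_{m-a,l},\\
\partial_m\psi_j&=\psi_{j+m}+\sum_{a=0}^{m-1}S_{ja}\psi_{m-a}.
\end{aligned}
\end{equation}
In particular $\chi_x=\chi S_{10}-S_{01}$, $\psi_{0x}=\chi\psi_1$ and $\psi_{jx}=\psi_{j+1}+S_{j0}\psi_1$. Eliminating $\psi_1,\psi_2,\psi_3$, we obtain
\[
\partial_2\psi_0=(\partial_x^2+V\partial_x)\psi_0,\qquad
\partial_3\psi_0=(\partial_x^3+C_2\partial_x^2+C_1\partial_x)\psi_0 .
\]
Here $V=-2\chi_x/\chi$, and $C_1,C_2$ are rational and vanish at $x=\infty$.

The commutator of these two problems is an ordinary differential operator in $x$. It annihilates $\psi_0$ for every $k$, so it is zero. Its coefficients of $\partial_x^3$ and $\partial_x^2$ give $C_2=\frac32V$ and $C_1=\frac34(V_x-\sigma^2w+\frac12V^2)$, which is (\ref{lax}). Its coefficient of $\partial_x$ gives (\ref{mkp}).

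From (\ref{rec}) we also have $\partial_2\chi+\chi_{xx}=2\chi\,\partial_xS_{10}$. Multiplying (\ref{comm}) by $G$ and taking the trace gives $S_{10}=-\tr G=-\partial_x\ln\tau_0$. Therefore
\begin{equation}\label{miura}
U:=2\partial_x^2\ln\tau_0=\tfrac12V_x-\tfrac14V^2-\tfrac12\sigma^2w,\qquad
2\partial_x^2\ln\tau_1=U-V_x .
\end{equation}
This is the Miura transformation \cite{K,KD}, which sends solutions of (\ref{mkp}) to solutions of the KP equation
\begin{equation}\label{kp}
(U_t+U_{xxx}+6UU_x)_x+3\sigma^2U_{yy}=0 .
\end{equation}
The $\tau_m$ are monic in $x$. Hence (\ref{miura}) shows that one of $u,u_x,w$ is unbounded along the $x$-direction at each real zero of $\tau_0\tau_1$.

\paragraph{The poles determine the solution.}
Take any rational solution. Near a generic point $(y_0,t_0)$ the poles $x=a_j(y,t)$ of $u$ are holomorphic and have constant orders. Since $w_x=u_y$, the order of a pole of $w$ does not exceed that of $u$. At a multiple pole nothing in (\ref{mkp}) could balance $u^2u_x$, so the poles are simple:
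\begin{equation}\label{poles}
V=\sum_j\frac{2\varepsilon_j}{x-a_j},\qquad
\sigma w=-\sum_j\frac{2\varepsilon_j\,\partial_ya_j}{x-a_j}.
\end{equation}
Let $V_0+V_1(x-a_j)+\dots$ and $W_0+\dots$ be the regular parts of $V$ and $\sigma w$ at $a_j$. The terms of orders $-4,-3,-2$ in (\ref{mkp}) give
\begin{equation}\label{ode}
\varepsilon_j=\pm1,\qquad \sigma\,\partial_ya_j=V_0,\qquad
\partial_ta_j=\tfrac32V_0^2-3\varepsilon_jV_1-3\sigma W_0 .
\end{equation}
Together with (\ref{poles}), this is a closed first-order system for the $a_j$. So $u(\cdot,y_0,t_0)$ determines the whole solution.

By (\ref{ode}), the expression $\frac12V_x-\frac14V^2-\frac12\sigma^2w$ has principal part $-(1+\varepsilon_j)(x-a_j)^{-2}$ at $a_j$. If the solution comes from a triple, (\ref{miura}) therefore gives
\begin{equation}\label{prod}
\tau_0=\prod_{\varepsilon_j=1}(x-a_j),\qquad \tau_1=\prod_{\varepsilon_j=-1}(x-a_j).
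\end{equation}
In particular $\tau_0$ and $\tau_1$ are coprime.

\paragraph{Every solution with $u=O(x^{-2})$ comes from a triple.}
Such a solution has the same number $n$ of poles of each sign. At $(y_0,t_0)$ write the ratio of the second product in (\ref{prod}) to the first as $1+\sum_{\varepsilon_j=1}r_j/(x-a_j)$. All $r_j$ are nonzero. Put
\[
Y_0=-\diag(a_j:\varepsilon_j=1),\qquad v=(1,\dots,1)^T,\qquad Y_1=Y_0+vr^T .
\]
The polynomials $\det(x+Y_m)$ are the two products. They are coprime, so the Sylvester equation $PY_0-Y_1P=I$ has a unique solution $P$. The matrices $X_m=Y_m+\frac{2y_0}\sigma P+12t_0P^2$ and $P$ form a triple. Its solution agrees with $u$ at $(y_0,t_0)$, and hence everywhere.

By (\ref{prod}), any other triple for $u$ takes this form after a change of basis. A matrix that commutes with $Y_0$ and $vr^T$ is scalar. We have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Formula (\ref{det}) is a bijection from triples, up to simultaneous conjugation, onto the nonzero rational solutions with $u=O(x^{-2})$. Only scalars commute with a triple. The singular points are exactly the real zeros of $\tau_0\tau_1$.}
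\medskip

We call the eigenvalues of $P$ \emph{spectral points}. Suppose $P=\diag(p_k)$. Then (\ref{comm}) forces the $p_k$ to be distinct and nonzero, and we may take $v_k=1$, $r_k=-1/p_k$. Since $Z_1=P(Z_0-P^{-1})P^{-1}$, we obtain
\begin{equation}\label{simple}
\begin{gathered}
\tau_{0,1}=\det\left[\left(\theta_k\pm\frac1{2p_k}\right)\delta_{kl}+\frac{1-\delta_{kl}}{p_l-p_k}\right],\\
\theta_k=x-\frac{2p_ky}\sigma-12p_k^2t+c_k ,
\end{gathered}
\end{equation}
with arbitrary \emph{phases} $c_k\in\mathbb C$. This is the $\overline\partial$-dressing formula of \cite{DT} for the kernel $\sum A_k\delta(\mu-\mu_k)\delta(\lambda-\mu_k)$, where
\[
p_k=\frac i{\mu_k},\qquad c_k+\frac1{2p_k}=\frac{\pi\mu_k^2}{2A_k}.
\]
Jordan blocks of $P$ give higher-order solutions.

\section{Restrictions on the triple from the boundary and reality conditions}

\paragraph{Boundary condition.}
Let a nonzero rational solution satisfy (\ref{bc}), and expand it in powers of $y$. The function $w$ has no pole at $y=0$, since nothing in (\ref{mkp}) could balance $w_y$. System (\ref{mkp}) expresses $u_y$ and $w_y$ through $u$, $w$ and their $x,t$-derivatives. So the values at $y=0$ determine all Taylor coefficients.

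The pair $-u(x,-y,t)$, $w(x,-y,t)$ is a solution with the same values at $y=0$. Hence $u$ is odd in $y$. The constant $\sum\varepsilon_j$ in (\ref{poles}) is then zero, and Theorem 1 applies. As $\tau_0,\tau_1$ are monic and coprime, (\ref{bc}) is equivalent to
\begin{equation}\label{mirror}
\tau_1(x,y,t)=\tau_0(x,-y,t).
\end{equation}

The reflected solution has the triple $(X_1^T,X_0^T,-P^T)$. By Theorem 1, (\ref{mirror}) holds if and only if an invertible matrix $J$ satisfies
\begin{equation}\label{J}
JX_0=X_1^TJ,\qquad JX_1=X_0^TJ,\qquad JP=-P^TJ .
\end{equation}
Such a $J$ is unique up to a factor, and $J^T$ also satisfies (\ref{J}). So $J^T=\pm J$. If $J$ were symmetric, (\ref{J}) would make the rank-one matrix $Jvr^T$ skew, which is impossible. Thus $J$ is skew, $n$ is even, and $Jvr^T$ is symmetric. We normalize $J$ by
\begin{equation}\label{Jv}
Jv=r .
\end{equation}

At $y=0$ the matrix $JZ_0$ is a skew matrix minus $\frac12rr^T$. In even dimension this term does not change the determinant. Hence
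\begin{equation}\label{pf}
\tau_0(x,0,t)=T(x,t)^2,
\end{equation}
where the polynomial $T$ is a Pfaffian, normalized to be monic in $x$. Relations (\ref{mirror}) and (\ref{pf}) are those of the BKP reduction \cite{DJKM}. See \cite{DM,Z} for matrix and particle forms of that reduction.

\paragraph{Reality condition.}
Write $\tau_0=\mathcal T(x,y/\sigma,t)$, where the polynomial $\mathcal T$ depends only on the triple. For $\sigma=1$, $u$ is real exactly when $\tau_0$ and $\tau_1$ are real. For $\sigma=i$, it is real exactly when $\tau_1=\bar\tau_0$. Under (\ref{mirror}), both conditions say that $\mathcal T$ has real coefficients.

In that case repeat the construction of Section 2 for $\sigma=1$ at a real point $(y_0,t_0)$, taking for $-Y_m$ the companion matrices of $\tau_m$. These differ in one column. The resulting triple is real, and then $v,r,J,T$ may be taken real.

For (\ref{simple}), the roots of $\tau_{0,1}$ satisfy $\theta_k\pm1/(2p_k)=O(1/y)$ as $y\to\infty$. So each $\tau_m$ determines the set of pairs $(p_k,c_k)$. Replacing all $p_k$ by $-p_k$ turns $\tau_1(x,y,t)$ into $\tau_0(x,-y,t)$. Conjugating all pairs conjugates the coefficients of $\mathcal T$. The results of this section are therefore as follows.

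\medskip\noindent\textbf{Theorem 2.}

\textbf{A.} \emph{For both mKP-1 and mKP-2, the nonzero real rational solutions with (\ref{bc}) are exactly the solutions (\ref{det}) of real triples that satisfy (\ref{J}) with an invertible skew $J$.}

\textbf{B.} \emph{The solution (\ref{simple}) satisfies (\ref{bc}) if and only if the set $\{(p_k,c_k)\}$ is invariant under $(p,c)\mapsto(-p,c)$. It is then real if and only if this set is also invariant under $(p,c)\mapsto(\bar p,\bar c)$.}
\medskip

Equality of the phases at $\pm p$ is the relation $\frac{\pi\mu}{2A_2}-\frac{\pi\mu}{2A_1}=i$ of \cite{DT}, which is thus necessary and sufficient for any number of pairs. The spectral points form real pairs, imaginary pairs and quadruples $\pm p,\pm\bar p$. Only the first two kinds occur in \cite{DT}.

\section{Singularities for the mKP-2 equation and for real or imaginary spectral points}

Let $\sigma=1$. Suppose that a solution from Theorem 2 has no singular point in $y\ge0$ at some time $t$. By (\ref{mirror}), $\tau_0$ then has no zero in the whole $(x,y)$-plane, so $F=\ln\tau_0$ is real and smooth. Integrating (\ref{kp}) twice from $x=\infty$ gives
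\begin{equation}\label{F}
F_{xt}+F_{xxxx}+6F_{xx}^2+3F_{yy}=0 .
\end{equation}
Let $x_j(y)$ be the roots of $\tau_0$, and put
\[
h(y)=\lim_{L\to\infty}\int_{-L}^{L}(F-n\ln|x|)\,dx=\pi\sum_{j=1}^n|\im x_j(y)|>0 .
\]
For large $|x|$ the integrand is $x^{-1}\tr(X_0-2yP-12tP^2)+O(x^{-2})$. This expansion is locally uniform in $y$ and can be differentiated. So we may differentiate under the integral, and (\ref{F}) gives
\[
h''(y)=-2\int_{\mathbb R}F_{xx}^2\,dx<0 .
\]
A positive function on $\mathbb R$ cannot be strictly concave. This is a contradiction.

Now let $\sigma=i$. Suppose $P^2$ has a real eigenvalue $q$ of multiplicity $2m$ with $m$ odd. Fix a small $\delta>0$. For large $|t|$, the polynomial $T^2=\det(x+X_0-12tP^2)$ has exactly $2m$ roots in the disc $|x-12qt|<\delta|t|$. The real polynomial $T$ has $m$ roots there, so one of them is real.

\medskip\noindent\textbf{Theorem 3.}

\textbf{A.} \emph{Every nonzero real rational solution of mKP-2 with (\ref{bc}) has a singular point in $y\ge0$ at every time.}

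\textbf{B.} \emph{If a real rational solution of mKP-1 with (\ref{bc}) has a nonzero real or imaginary spectral point of odd multiplicity, then it has a singular point on the boundary for all large $|t|$. This includes all mKP-1 solutions of \cite{DT}.}

\section{Restrictions on the spectral points from the regularity condition for the mKP-1 equation}

From now on $\sigma=i$. Fix $q_1,\dots,q_N$ in the upper half-plane $\mathbb C^+$, with repetitions allowed, and put
\[
D(q)=\prod_{k=1}^N(q-q_k)(q-\bar q_k).
\]
Let $\mathcal S_D$ be the set of solutions from Theorem 2A with $D(P^2)=0$. Every solution of that theorem whose spectral points lie off the two axes belongs to some $\mathcal S_D$.

If the $q_k=p_k^2$ are distinct, $\mathcal S_D$ consists of the solutions (\ref{simple}) built on some or all of the quadruples $\pm p_k,\pm\bar p_k$. Each quadruple has one free complex phase, and omitting it corresponds to zero amplitudes. Repeated $q_k$ admit higher-order lumps.

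Let $\mathcal H_D$ be the space of real rational functions $H$ such that $DH$ is a polynomial and $H(\infty)=0$. We first relate singular points to monotone functions in $\mathcal H_D$.

\paragraph{A singular point gives a monotone function.}
Since $\tau_1=\bar\tau_0$, at a singular point there is $\xi\ne0$ with $Z_0\xi=0$. For real $x,y,t$, (\ref{J}) gives $Z_0^\dagger J=JZ_1$. So $\xi^\dagger JZ_1=0$, and by (\ref{Jv})
\[
0=\xi^\dagger JZ_1\xi=\xi^\dagger Jv\,r^T\xi=|r^T\xi|^2 .
\]
(This first step has a counterpart for Gram matrices in \cite{QW}.) It follows that $\xi^\dagger JZ_0=0$ as well. Put
\[
\Gamma=(z-P)^{-1},\qquad f(z)=r^T\Gamma\xi,\qquad g(z)=-\xi^\dagger J\Gamma\xi .
\]
By (\ref{comm}), $[\Gamma,Z_0]=\Gamma^2+\Gamma vr^TP\Gamma$. Multiply by $\xi^\dagger J$ on the left and by $\xi$ on the right. The left side vanishes. On the right we have
\[
\xi^\dagger J\Gamma^2\xi=g'(z),\qquad r^TP\Gamma\xi=zf(z),\qquad
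\xi^\dagger J\Gamma v=r^T(z+P)^{-1}\bar\xi=-\overline{f(-\bar z)} .
\]
Hence
\begin{equation}\label{key}
g'(z)=z\,f(z)\,\overline{f(-\bar z)} .
\end{equation}

The function $f$ is not identically zero. Otherwise $r^TP^j\xi=0$ for all $j$, and (\ref{comm}) gives $Z_0P^j\xi=-jP^{j-1}\xi$. The span of the $P^j\xi$ would then be invariant under $P$ and $Z_0$, with $[P,Z_0]=I$ on it. Taking the trace shows that this is impossible.

Define $H$ by $H(z^2)=g(z)+g(-z)$. For real $\kappa$, (\ref{key}) gives
\[
2H'(-\kappa^2)=|f(i\kappa)|^2+|f(-i\kappa)|^2 .
\]
Also $H(\infty)=0$, and $D(z^2)\Gamma$ is a polynomial in $z$. So $H$ is a nonzero element of $\mathcal H_D$ that is nondecreasing on $(-\infty,0]$.

\paragraph{A monotone function gives a singular point on the boundary.}
Let $H\in\mathcal H_D$ be nonzero and nondecreasing on $(-\infty,0]$. Let $D_1$ be its monic denominator in lowest terms, and let $D_2$ have the same roots as $D_1$, each taken once. Then $2H'=E/(D_1D_2)$, where the polynomial $E$ is nonnegative on $(-\infty,0]$.

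By the Fej\'er--Riesz factorization, $E(z^2)=e(z)e(-z)$ for a real polynomial $e$. Likewise $D_j(z^2)=Q_j(z)Q_j(-z)$, where $Q_j$ is real and has its zeros in $\re z>0$. Put
\[
\Delta(z)=D_1(z^2),\qquad g(z)=H(z^2),\qquad f(z)=\frac{e(z)}{Q_1(z)Q_2(-z)} .
\]
Then $g'(z)=zf(z)f(-z)$ and $f=O(z^{-2})$. Both $\Delta f$ and $\Delta g$ are polynomials.

Let $P$ be the companion matrix of $\Delta$, let $\xi$ be a real cyclic vector, and put $\gamma(z)=(z-P)^{-1}\xi$. The components of $\gamma$ are a basis of the proper fractions with denominator $\Delta$. Moreover $P\gamma=z\gamma-\xi$, and $z\gamma\to\xi$ as $z\to\infty$. Define a real column $r$ and real matrices $J,M$ by
\begin{equation}\label{kernels}
\begin{gathered}
r^T\gamma(z)=f(z),\qquad \gamma(\zeta)^TJ\gamma(z)=\frac{g(\zeta)-g(z)}{z+\zeta},\\
\gamma(\zeta)^TM\gamma(z)=\frac{g(z)-g(\zeta)}{(z+\zeta)^2}-\frac{zf(z)f(\zeta)}{z+\zeta}.
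\end{gathered}
\end{equation}
The right sides have no pole at $\zeta=-z$, because $g$ is even and $g'=zf(z)f(-z)$. They are therefore proper fractions with denominator $\Delta$ in each variable, and the definition makes sense.

Letting one variable tend to infinity in (\ref{kernels}) gives
\[
\xi^TJ\gamma(z)=-g(z),\qquad M\xi=M^T\xi=0 .
\]
Exchanging $z$ and $\zeta$, and using $P\gamma=z\gamma-\xi$, we then read off
\[
J^T=-J,\qquad M+M^T=-rr^T,\qquad JP+P^TJ=0,\qquad M^TP-P^TM=J .
\]
The kernel of $J$ is $P$-invariant, so the denominator of $g=-\xi^TJ\gamma$ has degree at most $\operatorname{rank}J$. That denominator is $\Delta$, so $J$ is invertible.

The four identities now show that $X_0=J^{-1}M$, $X_1=-J^{-1}M^T$ and $v=J^{-1}r$ satisfy (\ref{triple}) and (\ref{J}). Since $D_1$ divides $D$, the solution belongs to $\mathcal S_D$. Since $X_0\xi=0$, it is singular at $x=y=t=0$.

\paragraph{When no monotone function exists.}
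Suppose that
\begin{equation}\label{stj}
\sum_{j=0}^N\frac{m_j}{(q+s_j)^2}=\frac{D(q)}{\prod_{j=0}^N(q+s_j)^2},
\qquad m_j>0,\quad 0<s_0<\dots<s_N .
\end{equation}
The left side is $\Phi'$, where $\Phi=-\sum m_j/(q+s_j)$ maps $\mathbb C^+$ into itself. For small real $\epsilon\neq0$ put $\Phi_\epsilon=\Phi/(1-\epsilon\Phi)$. It has the same form as $\Phi$, with positive parameters $m_j(\epsilon)$, $s_j(\epsilon)$, and its poles are the solutions of $\Phi=1/\epsilon$. Its derivative still vanishes at the zeros of $D$, with the same multiplicities.

For $H\in\mathcal H_D$, the residue theorem applied to $H\Phi_\epsilon'$ gives
\[
\sum_jm_j(\epsilon)\,H'(-s_j(\epsilon))=0 .
\]
If $H'\ge0$ on the negative axis, then $H'$ vanishes at all the points $-s_j(\epsilon)$. These form an infinite set, so $H=0$.

Conversely, suppose that no nonzero $H\in\mathcal H_D$ is nondecreasing on $(-\infty,0]$. The functionals $H\mapsto H'(-s)$, $s>0$, then generate a convex cone that lies in no closed half-space of $\mathcal H_D^*$. This cone is therefore the whole space. Hence there is a nontrivial finite relation
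\[
\sum_j\tilde m_jH'(-\tilde s_j)=0\quad\text{for all }H\in\mathcal H_D,\qquad \tilde m_j,\tilde s_j>0 .
\]
Put $\Psi=-\sum\tilde m_j/(q+\tilde s_j)$. By complex linearity the relation applies to $(q-q_k)^{-l}$, for $l$ up to the multiplicity of $q_k$. It shows that $\Psi'$ vanishes at each $q_k$ with at least that multiplicity.

To reduce the number of terms to $N+1$ we use two classical theorems, stated here for $\mathbb C^+$. See \cite{KR} for a modern account and \cite{SW} for their link with moment problems.
\begin{itemize}
\item Heins \cite[Theorem 29.1]{H}: there is a real rational function $\Phi$ of degree $N+1$ that maps $\mathbb C^+$ onto itself and whose critical points in $\mathbb C^+$ are exactly $q_1,\dots,q_N$. It is unique up to postcomposition with an automorphism of $\mathbb C^+$.
\item Nehari \cite{N}: if $\Psi:\mathbb C^+\to\mathbb C^+$ is holomorphic and has at least these critical points, with multiplicity, then $|\Psi'|/\im\Psi\le|\Phi'|/\im\Phi$.
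\end{itemize}
Use the variable $s=-1/(q+1)$, in which the arc $0\le q\le\infty$ becomes $I=[-1,0]$. Neither $\Phi$ nor $\Psi$ has real critical points. At a real point other than a pole, Taylor expansion gives
\[
\frac{\eta\,|\Phi'(s+i\eta)|}{\im\Phi(s+i\eta)}=1-\frac{\eta^2}3\{\Phi,s\}+O(\eta^4),
\]
where $\{\Phi,s\}$ is the Schwarzian derivative. The same holds for $\Psi$. Nehari's inequality thus gives $\{\Psi,s\}\ge\{\Phi,s\}$ on $I$.

Suppose $\Phi$ took the same value at two points of $I$. Then a nonzero solution of $\phi''+\frac12\{\Phi,s\}\phi=0$ would vanish at both. By Sturm's comparison theorem, every real solution of $\phi''+\frac12\{\Psi,s\}\phi=0$ would vanish somewhere on $I$. But the solution $(\Psi')^{-1/2}$ does not, because $\Psi$ has no pole on $I$.

So $\Phi$ is injective on the closed arc, and it omits there some value in $\mathbb R\cup\{\infty\}$. Send that value to $\infty$ by an automorphism. All $N+1$ poles of $\Phi$ then lie in $-\infty<q<0$, and they are simple with negative residues. Scaling $\Phi$ so that $\sum m_j=1$ and differentiating gives (\ref{stj}). This completes the proof of the main result.

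\medskip\noindent\textbf{Theorem 4.} \emph{The following conditions are equivalent.}

\textbf{A.} \emph{Every solution in $\mathcal S_D$ is nonsingular in $y\ge0$ for all $t$.}

\textbf{B.} \emph{Every solution in $\mathcal S_D$ is nonsingular on the boundary $y=0$ for all $t$.}

\textbf{C.} \emph{No nonzero $H\in\mathcal H_D$ is monotone on $(-\infty,0]$.}

\textbf{D.} \emph{The polynomial $D$ has a representation (\ref{stj}). Equivalently, the Heins function with critical points $q_1,\dots,q_N$ is injective on $[0,\infty]$.}
\medskip

Any positive $m_j$ with sum $1$ and any distinct positive $s_j$ define such a $D$, because the left side of (\ref{stj}) has no real zeros. Condition C is open in $D$, by compactness of the unit sphere of numerators of $H$. So for every $N$ there is a nonempty open set of $N$ distinct quadruples whose solutions are smooth for all phases.

For higher-order lumps at one quadruple the criterion is an elementary inequality. Let $q_1=\dots=q_d=p^2$, where $p=\alpha+i\beta$ and $\alpha,\beta>0$. Up to a M\"obius map, the Heins function is $\big((q-p^2)/(q-\bar p^2)\big)^{d+1}$. Its argument increases by $4(d+1)\arctan(\alpha/\beta)$ along $[0,\infty]$. Hence all solutions with spectral points $\pm p,\pm\bar p$ and Jordan blocks of size at most $d$ are nonsingular if and only if
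\begin{equation}\label{higher}
\arctan\frac\alpha\beta<\frac{\pi}{2(d+1)} .
\end{equation}

\section{Smooth lump solutions of the mKP-1 equation and their reflection from the boundary}

If $P$ has no eigenvalue on the imaginary axis, then $x+2iyP$ is invertible for all real $(x,y)\ne0$. Thus $Z_m^{-1}=O(\rho^{-1})$ as $\rho=|x|+|y|\to\infty$, and
\[
u=-2i\tr\left(Z_1^{-1}vr^TZ_0^{-1}\right)=O(\rho^{-2})
\]
locally uniformly in $t$. So all solutions of Section 5 are localized in every direction.

\paragraph{One quadruple.}
Take the pairs $(\pm p,c)$, $(\pm\bar p,\bar c)$ with $p=\alpha+i\beta$, $\alpha,\beta>0$. Put
\[
\vartheta=x-12p^2t+c,\qquad \theta^\pm=\vartheta\pm2ipy,\qquad
\Lambda=\theta^+\theta^-,\qquad b=\frac1{4\alpha^2}-\frac1{4\beta^2}.
\]
Expanding the $4\times4$ determinant (\ref{simple}) gives $u=4\,\partial_x\arg\tau_0$ with
\begin{equation}\label{one}
\tau_0=|\Lambda|^2+2b|\vartheta|^2+b^2
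+2\left(\frac{\alpha^2}{\beta^2}+\frac{\beta^2}{\alpha^2}\right)y^2+4iy\,(b-\re\Lambda).
\end{equation}
Suppose $\beta>\alpha$, so that $b>0$. Since $|\theta^+|^2+|\theta^-|^2=2|\vartheta|^2+8|p|^2y^2$, we have
\begin{equation}\label{lower}
\re\tau_0\ge C(1+|\theta^+|^2)(1+|\theta^-|^2),\qquad C=C(p)>0 ,
\end{equation}
and the solution is smooth. If $\beta\le\alpha$, then $\tau_0(x,0,t)=(|\vartheta|^2+b)^2$ has a real zero. This agrees with (\ref{higher}) for $d=1$. The boundary polynomial $|\vartheta|^2+b$ is the BKP lump of Gilson and Nimmo \cite{GN}, who found that it is nonsingular only in certain regions of the spectral plane.

\paragraph{Reflection of $N$ lumps.}
Take $N$ distinct quadruples, with $p_k=\alpha_k+i\beta_k$ in the first quadrant, and define $\vartheta_k,\theta_k^\pm,b_k$ as above. The $2\times2$ block of $Z_0$ for the pairs $(p,c)$, $(-\bar p,\bar c)$ has determinant
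\[
\tau_{p,c}=|\theta^+|^2+\frac{\beta^2}{4\alpha^2|p|^2}-i\,\frac{\im(p\theta^+)}{|p|^2},
\]
and its inverse is $O(1/(1+|\theta^+|))$. The function $u_{p,c}=4\,\partial_x\arg\tau_{p,c}$ is the free mKP-1 lump \cite{KD}. Its centre $\theta^+=0$ moves with velocity $(12|p|^2,12\beta)$. Its mirror image is $u_{\bar p,\bar c}(x,y,t)=-u_{p,c}(x,-y,t)$, with centre $\theta^-=0$.

We use the following estimate. Write $Z_0=B+K$, where $B$ is block diagonal and the constant matrix $K$ has zero diagonal blocks. Suppose the inverses of the blocks of $B$ are bounded, and all but one are $O(1/L)$. Then $B^{-1}KB^{-1}=O(1/L)$, and hence $(B^{-1}K)^2=O(1/L)$. For large $L$ the matrix $Z_0$ is therefore invertible, and
\begin{equation}\label{block}
Z_0^{-1}=B^{-1}+O(1/L).
\end{equation}

The $2N$ velocities $(12|p_k|^2,\pm12\beta_k)$ are distinct. So for large $|t|$, estimate (\ref{block}) applies to the $2\times2$ blocks, with $L$ proportional to $|t|$, uniformly in $(x,y)$. Since $u=4\im\tr Z_0^{-1}$, the solution is the sum of the $2N$ free lumps up to $O(1/|t|)$. The $N$ lumps whose centres lie in $y<0$ are themselves $O(1/|t|)$ in $y\ge0$.

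\paragraph{Well separated lumps.}
Let $N\ge2$. For phases $c=(c_1,\dots,c_N)$ put
\[
L(c)=\min_{k\ne l,\ \pm,\ \pm}\ \inf_{(x,y,t)\in\mathbb R^3}\left(|\theta_k^\pm|+|\theta_l^\pm|\right).
\]
Each affine map $(\theta_k^\pm,\theta_l^\pm):\mathbb R^3\to\mathbb C^2$ has rank three, because the two velocities differ. So each infimum is the modulus of a nonzero real linear function of $c$. A set $\{L(c)<L_0\}$ is thus a finite union of slabs around real hyperplanes in $\mathbb C^N$.

Suppose all $\beta_k>\alpha_k$, and use the $4\times4$ blocks of the quadruples. Their inverses are bounded, by (\ref{lower}) and Cramer's rule. At each point all quadruples but at most one have both $|\theta_k^\pm|\ge L(c)/2$. By (\ref{block}), $Z_0$ is invertible everywhere when $L(c)$ is large.

Suppose instead that some $\beta_k<\alpha_k$. Choose real $x_k,t_k$ with $\vartheta_k=0$. At that point $|\vartheta_l|\ge L(c)$ for $l\ne k$. As $L(c)\to\infty$,
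\[
T(x_k+s,t_k)^2\Big/\prod_{l\ne k}|\vartheta_l(x_k,t_k)|^4\longrightarrow(s^2+b_k)^2
\]
uniformly for bounded complex $s$. By Rouch\'e's theorem, $T$ has exactly one root in a small disc around $s=\sqrt{-b_k}$. This root is real because $T$ is real. We collect these conclusions.

\medskip\noindent\textbf{Theorem 5.} \emph{Fix $N$ distinct quadruples.}

\textbf{A.} \emph{For any phases the solution is nonsingular for large $|t|$, and uniformly in $y\ge0$}
\[
u(x,y,t)=\pm\sum_{k=1}^Nu_{p_k,c_k}(x,\pm y,t)+O(|t|^{-1}),\qquad t\to\pm\infty .
\]
\emph{Each lump is reflected as in a mirror, with a change of sign and no phase shift.}

\textbf{B.} \emph{For all phases outside a finite union of slabs in $\mathbb C^N$, the solution is nonsingular for all $t$ if every $\beta_k>\alpha_k$, and it has a singular point on the boundary if some $\beta_k<\alpha_k$.}

\section{Conclusions}

The real rational solutions of mKP-1 and mKP-2 with $u|_{y=0}=0$ are described by the same matrix data, but only mKP-1 has nonsingular ones. Among the solutions (\ref{simple}) they require quadruples of complex spectral points. Formula (\ref{crit}) lists exactly the sets of quadruples for which all amplitudes give smooth solutions, and this property can be tested on the boundary alone. For well separated lumps the weaker condition $|\im p_k|>|\re p_k|$ suffices.

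One case is not decided by these criteria. If (\ref{stj}) fails and the phases lie in the slabs of Theorem 5B, or some $\beta_k=\alpha_k$, the regularity of an individual solution must in general still be checked from the zeros of $\tau_0$.

\end{document}
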